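\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mint}{\times\!\!\!\!\!\!\!\int}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
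\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[RM values and classical Eisenstein congruences]{Real multiplication values of the Dedekind--Rademacher cocycle\\ and classical Eisenstein congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Darmon, Pozzi and Vonk which identifies the real multiplication values of the Dedekind--Rademacher cocycle with Gross--Stark units. The identity is reduced to an inclusion between the kernels of two linear forms. This inclusion follows from Ribet's method, applied to an explicit classical Hilbert cusp form with two auxiliary primes in its level. The argument covers all primes $p$, and uses neither Hida families, nor deformation rings, nor the Gross--Stark formula.
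\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F=\Q(\sqrt D)$ be a real quadratic field of discriminant $D$, let $p$ be a prime which is inert in $F$, and fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. The roots $\tau$ of the primitive integral binary quadratic forms of discriminant $D$ lie in Drinfeld's upper half plane, and every real multiplication (RM) point whose discriminant is fundamental and prime to $p$ arises in this way. The \emph{Dedekind--Rademacher cocycle} of \cite{DPV}, which refines a construction of \cite{DD}, is built from the periods of the modular unit $\Delta(pz)/\Delta(z)$. It assigns to the $\SL_2(\Z)$-orbit of $\tau$ a value $J_{\rm DR}[\tau]$, whose definition and normalisation are recalled in \S\ref{sec:siegel}. Roots of unity and powers of $p$ will be discarded by viewing this value in $\cO_{F_p}^\times\otimes\Q$.

Let $\Cl$ be the narrow class group of $F$, let $H$ be its narrow Hilbert class field, and write $\sigma_\fa\in\Gal(H/F)$ for the Artin symbol of $\fa$. Each orbit of RM points contains a $\tau$ which is larger than its conjugate $\tau'$, and the ideals $\fa_\tau=\Z\tau+\Z$ attached to such $\tau$ identify the set of orbits with $\Cl$. The ideal $p\cO_F$ splits completely in $H$, so the chosen embedding gives a prime $\fp$ of $H$ and an inclusion $H\subset F_p$. The \emph{Gross--Stark unit} of a class $\fa$ is the unique $u_\fa\in\cO_H[1/p]^\times\otimes\Q$ which is inverted by complex conjugation and satisfies
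\begin{equation}\label{eq:unit}
\ord_{\sigma_\fb\fp}(u_\fa)=-\zeta(\fa\fb,0)\qquad\text{for all }\fb\in\Cl,
\end{equation}
where $\zeta(\fa,0)$ is the value at $0$ of the partial zeta function of the class of $\fa$ (cf.~\cite{Gr}). Put $u_\tau=u_{\fa_\tau}$. The following statement is the main result, Theorem B, of \cite{DPV}.

\begin{thmA}
For every RM point $\tau$ of discriminant $D$, the value $J_{\rm DR}[\tau]$ agrees with $u_\tau^{12}$ up to roots of unity and powers of $p$.
\end{thmA}

As in \cite{DPV}, it follows that $J_{\rm DR}[\tau]$ comes from $\cO_H[1/p]^\times\otimes\Z[1/2]$, since $u_\tau^{12}$ is known to lie in this group \cite{DK23}. That property of $u_\tau$ plays no role below.

Two routes to Theorem A are in the literature. Darmon, Pozzi and Vonk prove an $R=T$ theorem for Hida's nearly ordinary Hecke algebra at an Eisenstein point of weight one, compute a deformation of non-parallel weight, and compare its diagonal restriction with the RM values of a second cocycle. Dasgupta and Kakde \cite{DK24} prove the $p$-part of Gross's tower of fields conjecture, for $p$ odd and any totally real field, by computing Fitting ideals of Ritter--Weiss modules; a $p$-adic formula for the units then follows from \cite{Da}. For inert $p$, both arguments also require the Gross--Stark formula of \cite{DDP} and the non-vanishing of an $\mathcal L$-invariant. The tower of fields conjecture has since been deduced, for all $p$, from the strong Brumer--Stark theorem by way of the equivariant Tamagawa number conjecture \cite{BBDS,DKS}. Roset and Xu \cite{RX} observe that the Gross--Stark formula alone determines $u_\fa$ when $\fa$ is fixed by $\Gal(F/\Q)$. For the other classes, that formula gives only the norm of $u_\fa$ to $\Q_p$.

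The proof given here starts from the remark that no identity needs to be established. Put
\[
u^{\an}_{\fa_\tau}:=p^{-\zeta(\fa_\tau,0)}\,J_{\rm DR}[\tau]^{1/12}\ \in\ F_p^\times\otimes\Q .
\]
Let $\psi$ be a totally odd character of $\Cl$, with values in a finite extension $E$ of $F_p$. For a continuous homomorphism $\lambda\colon F_p^\times\to E$, set
\[
\lambda(u_\psi):=\sum_{\fa\in\Cl}\psi(\fa)^{-1}\lambda(u_\fa),\qquad
\lambda(u^\an_\psi):=\sum_{\fa\in\Cl}\psi(\fa)^{-1}\lambda(u^\an_\fa).
\]
These two linear forms in $\lambda$ take the same non-zero value at $\lambda=\ord_p$. They are therefore equal as soon as they are proportional, and it is enough to prove:

\begin{thmB}
If $\lambda(u_\psi^\an)=0$, then $\lambda(u_\psi)=0$.
\end{thmB}

Modulo $p^n$, a fixed multiple of $\lambda$ is the local component of a global character $\xi$ ramified at $p$ and at two auxiliary primes. The hypothesis of Theorem B says that the Eisenstein series of the character $\psi\cdot(1+\eps\xi)$, where $\eps^2=0$, has no constant term. This series is then congruent to a classical cusp form. Ribet's method \cite{Ri} turns the congruence into a cohomology class for $\psi^{-1}$ whose restriction at $p$ is a multiple of $\lambda$, and Artin reciprocity shows that $\lambda(u_\psi)$ is divisible by $p^n$, up to a bounded factor. Since the aim is to prove that a number vanishes, any factor independent of $n$ can be given away. This is why no Fitting ideal has to be computed, and why $p=2$ needs no separate treatment.

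Besides class field theory and the basic theory of Siegel units and Hilbert newforms, the proof quotes four results: the formula of Meyer and Siegel for zeta values at $s=0$, the integrality and interpolation theorem of Deligne and Ribet, the formula for the constant terms of Eisenstein series, and the Galois representation of an ordinary newform.

Several of the tools are borrowed, and the closest earlier work is \cite{Da,DK24}. The use of auxiliary tame primes to probe $F_p^\times$ comes from \cite{Da}, which contains a counterpart of Proposition \ref{prop:derivative} for Shintani zeta functions. Cancelling constant terms with a product of Eisenstein series, working over quotients of group rings, and avoiding trivial zeros with auxiliary primes all go back to Wiles \cite{Wi90a,Wi90b}. The module $B$ of \S\ref{sec:module} is modelled on those of \cite{DK23,DK24}, and the choice of a direction in which a derivative vanishes is in the spirit of \cite{GS,DDP}. What is added here is the reduction to Theorem B, and its proof by estimates which are uniform in $n$.

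In \S\ref{sec:DR}, the RM values are written as weighted periods of Siegel units, and Theorem A is deduced from Theorem B. The character $\xi$ is constructed in \S\ref{sec:tame}, and the cusp form in \S\ref{sec:eis}. Theorem B is proved in \S\ref{sec:galois}.

\section{The Dedekind--Rademacher cocycle}\label{sec:DR}

This section recalls the definition of $J_{\rm DR}[\tau]$ and restates it in a form which accommodates auxiliary level. Let $\eta>1$ generate the totally positive units of $F$, and let $\fd=(\sqrt D)$. Complex conjugation at either real place of $F$ acts on $H$ as $\sigma_\fd$. A character $\psi$ of $\Cl$ is thus totally odd if and only if $\psi(\fd)=-1$.

\subsection{Siegel units}\label{sec:siegel}

Fix an integer $c>1$ prime to $6p$. For a lattice $\Lambda\subset\C$, let $\theta(w;\Lambda)$ be Kato's elliptic function on $\C/\Lambda$, whose divisor is $c^2(0)$ minus the sum of the $c$-torsion points. By its characterisation and norm compatibility \cite[Prop.~1.3]{Ka},
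\begin{equation}\label{eq:theta}
\begin{gathered}
\theta(aw;a\Lambda)=\theta(w;\Lambda),\qquad
\theta(\bar w;\bar\Lambda)=\overline{\theta(w;\Lambda)},\\
\theta(w;\Lambda)=\prod_{t\in\Lambda/\Lambda'}\theta(w+t;\Lambda'),
\end{gathered}
\end{equation}
for $a\in\C^\times$ and for $\Lambda'\subset\Lambda$ of index prime to $c$. Take $\Lambda'=p\Lambda$, divide by $\theta(w;p\Lambda)=\theta(w/p;\Lambda)$, and let $w$ tend to $0$. This gives
\begin{equation}\label{eq:total}
\prod_{0\ne t\in\Lambda/p\Lambda}\theta(t;p\Lambda)=p^{c^2-1}.
\end{equation}

Let $\cH$ be the complex upper half plane and $\bX_0$ the set of primitive row vectors in $\Z_p^2$. The Siegel distribution on $\bX_0$ sends $(a,b)+p^r\Z_p^2$ to the unit $\theta((az+b)/p^r;\Z z+\Z)$ on $\cH$. Let $\tilde\mu$ be an additive choice of $\frac1{2\pi i}\log$ of this distribution, in which the total mass $p^{c^2-1}$ receives its real logarithm. For $\gamma\in\SL_2(\Z)$, the rule
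\[
\mu_\gamma(U)=\tilde\mu(U\gamma)(z)-\tilde\mu(U)(\gamma z)
\]
defines a $\Z$-valued measure of total mass zero. The cocycle $J_c$ of \cite[\S1]{DPV} is its multiplicative Poisson transform, and has RM values
\[
J_c[\tau]=\mint_{\bX_0}(x\tau+y)\,d\mu_{\gamma_\tau}(x,y),
\qquad\text{where}\quad
\gamma_\tau\binom\tau1=\eta\binom\tau1 .
\]
The Siegel unit of $p\Z_p\times\Z_p^\times$ is a constant times $(\Delta(pz)/\Delta(z))^{(c^2-1)/12}$. The values attached to $\Delta(pz)/\Delta(z)$ itself are therefore
\[
J_{\rm DR}[\tau]=J_c[\tau]^{12/(c^2-1)}\ \in\ \cO_{F_p}^\times\otimes\Q .
\]

\begin{remark}
What is proved below is that $J_c[\tau]=u_\tau^{c^2-1}$ up to torsion and powers of $p$, for every $c$. This covers any normalisation of the cocycle. In \S1 of the March 2021 version of \cite{DPV}, the name $J_{\rm DR}$ is given to $J_5$, which belongs to the square of $\Delta(pz)/\Delta(z)$. With that choice, and with $u_\tau$ as in \eqref{eq:unit}, the exponent $12$ should be read as $24$.
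\end{remark}

\subsection{Weighted periods}

Call a subset $U\subset F$ \emph{periodic} if it is a union of non-zero classes of $\fa/M\fa$, for some fractional ideal $\fa$ and some integer $M$ prime to $c$. For $z\in\cH$, let $j_z\colon F\to\C$ be the map $\alpha\mapsto\alpha z+\alpha'$, and put
\[
g_U(z)=\prod_{v\in U/M\fa}\theta\bigl(j_z(v);j_z(M\fa)\bigr).
\]
By \eqref{eq:theta}, the product is unchanged when $M\fa$ is replaced by a sublattice of index prime to $c$. A non-empty $U$ determines $\fa$ locally at the primes dividing $c$, so $g_U$ depends only on $U$. It is a nowhere vanishing holomorphic function, and it is multiplicative in disjoint unions. Equations \eqref{eq:total} and \eqref{eq:theta} show that $g_{\fa\smallsetminus p\fa}=p^{c^2-1}$, and that for $\beta\in F^\times$,
\begin{equation}\label{eq:scale}
g_{\beta U}(z)=
\begin{cases}
g_U(\beta z/\beta')&\text{if }\Nm\beta>0,\\[2pt]
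\overline{g_U(\beta\bar z/\beta')}&\text{if }\Nm\beta<0.
\end{cases}
\end{equation}

If $\eta U=U$, let $\zeta(U,s)$ be the sum of $\Nm(\alpha)^{-s}$ over the totally positive $\alpha\in U$ modulo $\eta^\Z$. The same definition for $U=\fa$ recovers the value $\zeta(\fa,0)$ of the introduction, because $\fa$ and $\fa^{-1}$ have the same partial zeta function. The classical formula of Meyer and Siegel (\cite{Me}, \cite[Ch.~II]{Si}) asserts that, for periodic $U$ with $\eta U=U$,
\begin{equation}\label{eq:meyer}
\frac1{2\pi i}\int_z^{\eta^2z}\dlog g_U=c^2\zeta(U,0)-\zeta(cU+M\fa,0).
\end{equation}
(The constants can be checked as follows. By Kronecker's second limit formula, the Siegel unit of $U$ without smoothing by $c$ has $\log|g|=-\frac12Z'(0)$, where $Z(s)=\sum_{\alpha\in U}\mathrm{Im}(z)^s|j_z(\alpha)|^{-2s}$. Unfolding along the imaginary axis shows that its period is the value at $0$ of $\frac14\sum_{U/\eta^\Z}\sgn(\Nm\alpha)|\Nm\alpha|^{-s}$. This is $\zeta(U,0)$, since the series for the other three sign characters vanish at $0$.)

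A periodic set $X$ will be called \emph{admissible} if $\eta X=X$ and $g_X$ is a positive constant. Let $f$ be a function from such an $X$ to an abelian group. Assume that $f$ is constant on classes modulo $M\fa$, for a suitable $M$ prime to $c$, and that $f(\eta\alpha)-f(\alpha)$ is independent of $\alpha$. For each class $v\in X/M\fa$, choose a continuous branch $\omega_v$ of $\frac1{2\pi}\arg g_v$, subject to $\sum_v\omega_v=0$. By \eqref{eq:scale},
\[
\mu(v):=\omega_{\eta v}(z)-\omega_v(\eta^2z)
\]
is an integer independent of $z$. The \emph{weighted period} of $f$ is
\[
I_X(f):=\sum_{v\in X/M\fa}\mu(v)f(v).
\]

\begin{lemma}\label{lem:period}
The element $I_X(f)$ depends neither on the branches nor on $M$. It is additive in $f$ and in $X$, it vanishes for constant $f$, and
\[
I_{\beta X}(f)=\sgn(\Nm\beta)\,I_X\bigl(\alpha\mapsto f(\beta\alpha)\bigr)\qquad\text{for }\beta\in F^\times .
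\]
\end{lemma}

\begin{proof}
Adding integers $n_v$ of sum zero to the $\omega_v$ changes $I_X(f)$ by
\[
\sum_vn_v\bigl(f(\eta^{-1}v)-f(v)\bigr)=0.
\]
Branches for a multiple of $M$ add up to branches for $M$, which gives the independence of $M$. Additivity is now clear, and constants are killed because $\sum_v\mu(v)=0$. The last formula follows by transporting the branches with \eqref{eq:scale}.
\end{proof}

If $\fa$ is prime to $p$, the set $\fa\smallsetminus p\fa$ is admissible and contained in $\cO_{F_p}^\times$. The weighted periods of the reduction maps $\fa\smallsetminus p\fa\to(\cO_F/p^r)^\times$ are compatible as $r$ varies, and define an element $J(\fa)\in\cO_{F_p}^\times$.

\begin{lemma}\label{lem:J}
The element $J(\fa)$ depends only on the narrow class of $\fa$, and satisfies $J(\fd\fa)=J(\fa)^{-1}$. If $\tau>\tau'$, then $J_c[\tau]=J(\fa_\tau)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:period} gives $J(\beta\fa)=J(\fa)^{\sgn\Nm\beta}$ for $\beta$ prime to $p$, whence the first two claims. As $p$ is inert, $\fa_\tau$ is prime to $p$. The map $(x,y)\mapsto x\tau+y$ identifies $\bX_0$ with $\cO_{F_p}^\times$, and turns $\gamma_\tau$ into multiplication by $\eta$. Put $\tilde z=(\tau z+\tau')/(z+1)\in\cH$. Then $j_z(x\tau+y)=(z+1)(x\tilde z+y)$, and $z\mapsto\eta^2z$ corresponds to $\tilde z\mapsto\gamma_\tau\tilde z$. For $U=(a,b)+p^r\Z_p^2$ and $v=a\tau+b+p^r\fa_\tau$, one may therefore take $\omega_v(z)=\mathrm{Re}\,\tilde\mu(U)(\tilde z)$. This choice gives $\mu(v)=\mu_{\gamma_\tau}(U)$.
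\end{proof}

In particular,
\begin{equation}\label{eq:uan}
(u_\fa^\an)^{c^2-1}=p^{-(c^2-1)\zeta(\fa,0)}J(\fa).
\end{equation}

\subsection{Theorem B implies Theorem A}

Let $\psi$ be totally odd. By Theorem B, the linear form $\lambda\mapsto\lambda(u_\psi)$ is a scalar multiple of $\lambda\mapsto\lambda(u_\psi^\an)$. Both send $\ord_p$ to $-L(\psi,0)\neq0$, so they coincide. Take for $\lambda$ the logarithm $\log_p\colon F_p^\times\to F_p\subset E$ with $\log_p(p)=0$. It follows that the function
\[
\fa\longmapsto\log_p(u_\fa^\an)-\log_p(u_\fa)
\]
on $\Cl$ is orthogonal to all totally odd characters. It changes sign under $\fa\mapsto\fd\fa$, by Lemma \ref{lem:J} and because $u_{\fd\fa}=\sigma_\fd u_\fa=u_\fa^{-1}$. Hence it is orthogonal to the remaining characters as well, and vanishes identically. The kernel of $\log_p$ is generated by $p$ and the roots of unity, and Theorem A follows.

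\section{Tame deformations of odd characters}\label{sec:tame}

This section realises $\lambda(u_\psi^\an)$ as the derivative of a Stickelberger element. From now on a totally odd $\psi$ is fixed, so that $h=\#\Cl$ is even and $H$ is totally complex. Characters of $G_F$ are identified with id\`ele class characters, with uniformisers corresponding to arithmetic Frobenius elements. Write $G_p\subset G_H$ for the decomposition group determined by the embedding $\bar\Q\subset\bar\Q_p$, and $\rec_p\colon F_p^\times\to G_p^{\rm ab}$ for the local reciprocity map.

\subsection{Auxiliary primes}

\begin{lemma}\label{lem:primes}
There are an integer $e\ge1$ and a basis $\lambda_0,\lambda_1,\lambda_2$ of $\Hom_{\rm cont}(F_p^\times,\Q_p)$, with values in $\Z_p$, having the following property. For every $N>e$, there are a set of three primes $S=\{\fq_0=(p),\fq_1,\fq_2\}$ not dividing $c$, and characters $\xi_0,\xi_1,\xi_2\colon G_F\to\Z/p^N$, such that
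\begin{enumerate}
\item $\psi(\fq_i)=-1$ and $\Nm\fq_i\equiv1\pmod{p^N}$ for $i=1,2$;
\item each $\xi_i$ is totally even and unramified outside $S$, and $\xi_i\circ\rec_p\equiv-\lambda_i$;
\item for $i=0,1,2$, the inertia group at $\fq_i$ contains an element at which $\xi_i$ takes the value $p^e$ and the other two characters vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\eta^\Z p^\Z$ and $F_\infty=F(\mu_{p^\infty})$, and fix a generator of $\Z_p(1)$. Each $\sigma\in G_{F_\infty}$ defines a Kummer homomorphism $k_\sigma\colon V\to\Z_p$. These span $\Hom(V,\Q_p)$, because $V\otimes\Q_p$ injects into $\mathrm H^1(F,\Q_p(1))$ and $\mathrm H^1(F_\infty/F,\Q_p(1))=0$. The extension $F_\infty/F$ is totally ramified at $p$, hence linearly disjoint from $H$. The $\sigma$ which induce $\sigma_\fd$ on $H$ thus form a coset of an open subgroup, and their Kummer homomorphisms still span. Choose two of them, $\sigma_1$ and $\sigma_2$, for which $k_{\sigma_1},k_{\sigma_2}$ is a basis.

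Since $\log_p\eta$ is non-zero and has trace zero, a continuous homomorphism $F_p^\times\to\Q_p$ is determined by its values at $\eta$, $p$ and $1+2p$, and these can be prescribed freely. So for some $j\ge0$ and for $i=1,2$, the map $p^jk_{\sigma_i}$ extends to a continuous $\nu_i\colon F_p^\times\to\Z_p$ with $\nu_i(1+2p)=0$. Let $\nu_0=\log_p\circ\Nm$, which kills $V$ but not $1+2p$. Then the $\lambda_i:=h\nu_i$ form a basis. Take $e\ge1$ such that $p^e$ is divisible in $\Z_p$ by $hp^j$ and by $\lambda_0(1+2p)$.

Given $N$, the Chebotarev density theorem provides distinct primes $\fq_1,\fq_2\nmid cp$ whose Frobenius elements in $H(\mu_{p^N},V^{1/p^N})/F$ are $\sigma_1$ and $\sigma_2$. They satisfy (1). The power residue symbol at $\fq_i$ is a surjection $r_i\colon(\cO_F/\fq_i)^\times\to\Z/p^N$ which agrees with $k_{\sigma_i}$ on $V$. Put $r_0=0$. The group of id\`eles
\[
\R_{>0}^2\times F_p^\times\times\prod_{\fl\ne(p)}\cO_{F_\fl}^\times
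\]
meets $F^\times$ in $V$, and its image in the id\`ele class group has index $h$. The character $x\mapsto p^jr_i(x_{\fq_i})-\nu_i(x_p)$ of this group, with values in $\Z/p^N$, kills $V$ and so descends to the image. For an id\`ele class $x$, define $\xi_i(x)$ to be the value of this character at $x^h$. Then (2) holds, the parity condition because $h$ is even. For (3), use a suitable unit at $\fq_i$ if $i=1,2$, and a suitable power of $1+2p\in F_p^\times$ if $i=0$.
\end{proof}

Let $\cO$ be the ring of integers of $E$. The homomorphism $\lambda$ of Theorem B may be rescaled, so assume that $\lambda=\sum t_i\lambda_i$ with $t_i\in\cO$. Let $n\ge1$, and apply the lemma with $N=n+e$. In what follows, a quantity is \emph{bounded} if it has a bound independent of $n$. Since $N\ge2$,
\begin{equation}\label{eq:two}
1+\Nm(\fq_i)^a\in2\Z_p^\times\qquad\text{for }i=1,2\text{ and all }a\in\Z.
\end{equation}
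Define
\[
A=\cO[Z_0,Z_1,Z_2]/\bigl(\Phi(Z_0),\Phi(Z_1),\Phi(Z_2)\bigr),\qquad
\Phi(Z)=\frac{Z^{p^N}-1}{Z^{p^e}-1},
\]
and consider the character
\[
\bchi=\psi\cdot Z_0^{\xi_0}Z_1^{\xi_1}Z_2^{\xi_2}\colon G_F\longrightarrow A^\times .
\]
The ring $A$ is finite and free over $\cO$, and $A\otimes_\cO\bar\Q_p$ is a product of copies of $\bar\Q_p$, indexed by the triples of roots of $\Phi$. The resulting specialisations $\chi$ of $\bchi$ are totally odd characters of finite order. By Lemma \ref{lem:primes}(3), \emph{each of them is ramified at all three primes of $S$}.

Let $\eps^2=0$. For $t\in\cO$, the element $\Phi(1+t\eps)=p^n+p^e\binom{p^n}2t\eps$ is divisible by $p^n$. There is thus an $\cO$-algebra homomorphism
\[
\phi\colon A\longrightarrow(\cO/p^n)[\eps],\qquad Z_i\longmapsto1+t_i\eps .
\]
It sends $\bchi$ to
\[
\chi_\eps:=\psi\cdot(1+\eps\xi),\qquad\text{where}\quad\xi=\sum t_i\xi_i,\quad\xi\circ\rec_p=-\lambda .
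\]

\subsection{The derivative of the Stickelberger element}

Let $\fn=p^r\fq_1\fq_2$ be a modulus for $\bchi$. For $k\ge1$, put
\[
\Theta_k=\sum_\fb\zeta_\fn(\fb,1-k)\,\bchi(\fb)\ \in\ A[1/p],
\]
where $\fb$ runs over the narrow ray classes modulo $\fn$, and $\zeta_\fn(\fb,1-k)\in\Q$ is the partial zeta value. The specialisation of $\Theta_k$ at $\chi$ is the primitive value $L(\chi,1-k)$. Write $\bchi(c)$ for the value of $\bchi$ at the ideal $(c)$, and set $s_1=c^2-\bchi(c)^{-1}$.

\begin{proposition}\label{prop:derivative}
The element $s_1\Theta_1$ belongs to $A$, the number $4(c^2-1)\lambda(u_\psi^\an)$ belongs to $\cO$, and
\[
\phi(s_1\Theta_1)=-4(c^2-1)\lambda(u_\psi^\an)\cdot\eps .
\]
\end{proposition}

\begin{proof}
Choose representatives $\fa$ for $\Cl$ which are prime to $S$, and put
\[
Y_\fa=\fa\smallsetminus(\fq_1\fa\cup\fq_2\fa),\qquad X_\fa=Y_\fa\smallsetminus p\fa .
\]
For $T\subset\{1,2\}$, let $\fq_T=\prod_{i\in T}\fq_i$. The set $X_\fa$ is obtained by inclusion and exclusion from the admissible sets $\fq_T\fa\smallsetminus p\fq_T\fa$, and is therefore admissible. The function $f(\alpha)=\prod_iZ_i^{\xi_i((\alpha))}$ on $X_\fa$ is periodic and $\eta$-invariant, and satisfies $f(c\alpha)=\bchi(c)f(\alpha)$. As $\alpha$ runs over the totally positive elements of $X_\fa$ modulo $\eta^\Z$, the ideal $\alpha\fa^{-1}$ runs over the integral ideals prime to $S$ in the class of $\fa^{-1}$, and $\bchi(\alpha\fa^{-1})=\bchi(\fa)^{-1}f(\alpha)$. Applying \eqref{eq:meyer} to each $\eta$-orbit of classes in $X_\fa$ gives
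\[
s_1\Theta_1=-\sum_\fa\bchi(\fa)^{-1}I_{X_\fa}(f)\ \in\ A .
\]

Let $\ell\colon(\cO_F/\fq_1\fq_2)^\times\to\cO/p^n$ be given by the local components of $\xi$ on the units at $\fq_1$ and $\fq_2$. Since $\xi$ kills principal id\`eles,
\[
\xi((\alpha))=\lambda(\alpha)-\ell(\alpha)\quad\text{for }\alpha\text{ prime to }S,\qquad\ell(p)=\lambda(p),
\]
where $\lambda$ is read modulo $p^n$. Weighted periods of constants vanish, and so
\begin{equation}\label{eq:phitheta}
\phi(s_1\Theta_1)=-\eps\sum_\fa\psi(\fa)^{-1}\bigl(I_{X_\fa}(\lambda)-I_{X_\fa}(\ell)\bigr).
\end{equation}
By inclusion and exclusion,
\[
I_{X_\fa}(\lambda)=\sum_T(-1)^{|T|}\lambda\bigl(J(\fq_T\fa)\bigr).
\]

To compute $I_{X_\fa}(\ell)$, let $q=\Nm(\fq_1\fq_2)$. Multiplication by $p$ permutes the classes $w\in Y_\fa/q\fa$; write $w\mapsto w/p$ for the inverse permutation. The set $w\cap p\fa$ is the dilate of $w/p$ by $p$, so \eqref{eq:scale} gives $g_{w\cap X_\fa}=g_w/g_{w/p}$. Choose any branches $\omega_w$ of $\frac1{2\pi}\arg g_w$, and define $\mu(w)$ from them as before. The branches for the classes of $X_\fa/pq\fa$ can be chosen so that those inside $w$ add up to $\omega_w-\omega_{w/p}$. Their total is then zero, as required. Hence
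\begin{align*}
I_{X_\fa}(\ell)&=\sum_w\ell(w)\bigl(\mu(w)-\mu(w/p)\bigr)=-\ell(p)\sum_w\mu(w)\\
&=\lambda(p)\cdot(c^2-1)\zeta(Y_\fa,0).
\end{align*}
The last step is \eqref{eq:meyer} for $Y_\fa$, which also shows that $(c^2-1)\zeta(Y_\fa,0)$ is an integer. Now $\zeta(Y_\fa,0)=\sum_T(-1)^{|T|}\zeta(\fq_T\fa,0)$. By \eqref{eq:uan}, the difference $I_{X_\fa}(\lambda)-I_{X_\fa}(\ell)$ is the reduction modulo $p^n$ of
\[
(c^2-1)\sum_T(-1)^{|T|}\lambda(u^\an_{\fq_T\fa})\ \in\ \cO .
\]
Substitute this in \eqref{eq:phitheta}, and use $\sum_T(-1)^{|T|}\psi(\fq_T)=4$.
\end{proof}

\section{Congruences with Hilbert Eisenstein series}\label{sec:eis}

Assume from now on that $\lambda(u_\psi^\an)=0$, so that $\phi(s_1\Theta_1)=0$. This section deduces that the eigenvalues $1+\chi_\eps(\fl)$ occur in a cuspidal Hecke algebra, with a bounded loss of precision.

\subsection{Eisenstein series and $L$-values}

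The conventions on Hilbert modular forms are those of \cite{Sh} and \cite[\S2]{DK21}, and coefficients are taken in $\bar\Q_p$. For a primitive narrow ray class character $\chi$, let $M_k(\chi)\supset S_k(\chi)$ be the spaces of modular forms and cusp forms of parallel weight $k$ and character $\chi$, whose level is the conductor of $\chi$. The $q$-expansion of a form $f$ consists of normalised coefficients $a(\fm,f)$, indexed by the non-zero integral ideals, and of $h$ constant terms at infinity. The $q$-expansion coefficients of a product are sums of products of those of the factors, and the normalised constant term at any cusp is multiplicative. The following facts will be used.

\begin{enumerate}
\item[(E)] (\cite[Theorem 2 and \S4]{DK21}.) Let $k\ge2$, and let $\chi$ have sign $(-1)^k$ at both real places. There is a form $E_k(\chi)\in M_k(\chi)$ with
\[
a(\fm,E_k(\chi))=\sum_{\fb\mid\fm}\chi(\fb)\Nm(\fb)^{k-1}.
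\]
Its normalised constant term at a cusp is $\frac14L(\chi,1-k)$ times a factor which does not depend on $k$. This factor is $1$ at the cusps at infinity, and at all cusps if $\chi=1$.

\item[(L)] (\cite{DR}.) For $k\ge1$, the group ring element
\[
\bigl(1-c^{2k}[(c)]\bigr)\sum_\fb\zeta_\fn(\fb,1-k)[\fb]
\]
has coefficients in $\Z_p$. If $\chi$ is totally odd and ramified at $p$, then $L(\chi,1-k)$ is a $p$-adically continuous function of the positive integers $k\equiv1\pmod{2(p-1)}$. Finally, there is a meromorphic function $\zeta_{F,p}$ on $\Z_p$, with finitely many zeros and no pole outside $s=1$, such that $\zeta_{F,p}(1-m)=(1-p^{2m-2})\zeta_F(1-m)$ for the positive multiples $m$ of $2(p-1)$.
\end{enumerate}

\subsection{The cusp form}

The ring $A$ acts on $\bigoplus_\chi S_k(\chi)$, where $\chi$ runs over the specialisations of $\bchi$. Let $\TT_k$ be the $A$-algebra of endomorphisms of this space generated by $U_p$ and the $T_\fl$ with $\fl\notin S$. The Fourier coefficients of a tuple $f=(f_\chi)$ of forms are elements of $A\otimes_\cO\bar\Q_p$, and
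\begin{equation}\label{eq:hecke}
\begin{aligned}
a(\fm,T_\fl f)&=a(\fm\fl,f)+\bchi(\fl)\Nm(\fl)^{k-1}a(\fm/\fl,f),\\
a(\fm,U_pf)&=a(p\fm,f).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:hecke}
There is an integer $n_0\ge0$, independent of $n$, with the following property. If $n>n_0$, then for some odd $k\ge3$ with $(p-1)\mid(k-1)$ there is a ring homomorphism
\[
\pi\colon\TT_k\longrightarrow(\cO/p^{n-n_0})[\eps]
\]
which is given by $\phi$ on $A$ and satisfies $\pi(T_\fl)=1+\chi_\eps(\fl)$ and $\pi(U_p)=1$.
\end{proposition}

\begin{proof}
Fix, independently of $n$, an integer $k_0>1$ with $k_0\equiv1\pmod{2(p-1)}$ and $\zeta_{F,p}(k_0)\ne0$, and an integer $d\geq1$ with $d\,\zeta_{F,p}(k_0)\in\Z_p$. Put $s_2=1-c^{2k_0}\bchi(c)$, so that $s_2\Theta_{k_0}\in A$ by (L).

Let $k=1+2(p-1)p^j$ and $m=k-k_0$. By (L), and because $p^nA$ is open in $A[1/p]$, the following hold once $j$ is large enough:
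\begin{itemize}
\item $s_1\Theta_k\in s_1\Theta_1+p^nA$, and hence $s_1\Theta_k\in\ker\phi$;
\item $m\ge2$, and $\zeta_F(1-m)$ has the same valuation as $\zeta_{F,p}(k_0)$;
\item $\Nm(\fl)^{k-1}\equiv1\pmod{p^n}$ for all $\fl\notin S$.
\end{itemize}
Write $E_k(\bchi)$ for the tuple $(E_k(\chi))_\chi$, put $y=4d\,\zeta_F(1-m)\,s_1s_2\Theta_{k_0}\in A$, and set
\[
\cF=y\,E_k(\bchi)-s_1\Theta_k\cdot\bigl(4s_2E_{k_0}(\bchi)\bigr)\cdot\bigl(4d\,E_m(1)\bigr).
\]
By (E), the two terms have the same constant term at every cusp, so $\cF$ is cuspidal. The two forms in parentheses have $q$-expansions with coefficients in $A$. The $a(\fm,\cF)$ therefore lie in $A$, and
\[
\phi\bigl(a(\fm,\cF)\bigr)=\phi(y)\,\phi\bigl(a(\fm,E_k(\bchi))\bigr).
\]
The tuple $E_k(\bchi)$ is an eigenvector of $T_\fl$ and $U_p$, with eigenvalues $1+\bchi(\fl)\Nm(\fl)^{k-1}$ and $1$. Let $P$ be a polynomial over $A$ in these operators, and let $P_{\rm Eis}\in A$ be its eigenvalue. By \eqref{eq:hecke},
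\[
\phi\bigl(a(\cO_F,P\cF)\bigr)=\phi(y)\,\phi(P_{\rm Eis}).
\]
If $P$ is zero in $\TT_k$, it follows that $\phi(y)\phi(P_{\rm Eis})=0$.

Reduction modulo $\eps$ sends $\chi_\eps$ to $\psi$. By the integrality statement in (L), one has $\phi(y)=y_0+y_1\eps$, where $y_0$ is the class of
\[
4d\,\zeta_F(1-m)(c^2-1)(1-c^{2k_0})(1-p^{2k_0-2})L(\psi,1-k_0)\prod_{i=1,2}\bigl(1+\Nm(\fq_i)^{k_0-1}\bigr).
\]
This element of $\cO$ is non-zero, since $\psi$ is totally odd and $k_0$ is odd. By \eqref{eq:two}, its valuation is independent of $n$. Choose $n_0$ so that its square divides $p^{n_0}$. As $\phi(y)$ divides $y_0^2$, any element killed by $\phi(y)$ is killed by $p^{n_0}$, and so vanishes modulo $p^{n-n_0}$. The rule $\pi(P)=\phi(P_{\rm Eis})\bmod p^{n-n_0}$ is therefore well defined.
\end{proof}

\section{Galois representations and Gross--Stark units}\label{sec:galois}

This section extracts a cohomology class from $\pi$ and completes the proof of Theorem B. Put $\bar\cO=\cO/p^{n-n_0}$ and $R=\bar\cO[\eps]$. Fix a complex conjugation $\iota\in G_F$, and let $C$ be four times the class number of $H$. All cocycles below are continuous and factor through the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity.

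\subsection{Galois cohomology}

\begin{lemma}\label{lem:cft}
Let $W$ be a finite $\cO$-module, and let $\kappa\colon G_F\to W(\psi^{-1})$ be a cocycle.
\begin{enumerate}
\item If $\kappa$ vanishes on $G_p$ and at $\iota$, then $C\kappa=0$.
\item For every $u\in\cO_H[1/p]^\times$,
\[
2\sum_{\sigma\in\Gal(H/F)}\psi(\sigma)\,\kappa\bigl(\rec_p(\sigma u)\bigr)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $\kappa$ to $G_H$ is a homomorphism, and
\begin{equation}\label{eq:conj}
\kappa(\sigma\gamma\sigma^{-1})=\psi(\sigma)^{-1}\kappa(\gamma)\qquad\text{for }\gamma\in G_H,\ \sigma\in G_F.
\end{equation}
On an inertia group at $\fq_i$, for $i=1,2$, it factors through the tame quotient. Taking for $\sigma$ a Frobenius element in \eqref{eq:conj} shows that $\Nm(\fq_i)+1$ kills its values there. By \eqref{eq:two}, the homomorphism $2\kappa|_{G_H}$ is unramified outside $p$.

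The local symbol of $u$ at $\sigma^{-1}\fp$ is $\sigma^{-1}\rec_p(\sigma u)\sigma$. Assertion (2) thus follows from \eqref{eq:conj} and Artin reciprocity for $H$.

Under the hypothesis of (1), equation \eqref{eq:conj} shows that $2\kappa|_{G_H}$ is everywhere unramified, and so is killed by the class number of $H$. The cocycle $\kappa'=(C/2)\kappa$ then factors through the abelian group $\Gal(H/F)$. Hence $\kappa'(\sigma)=\kappa'(\sigma\iota)=\kappa'(\iota\sigma)=-\kappa'(\sigma)$ for all $\sigma$.
\end{proof}

\subsection{Ordinary Galois representations}\label{sec:module}

Each $S_k(\chi)$ has a basis of newforms, because its level is the conductor of $\chi$. The ring $\TT_k$ is therefore reduced and finite over $\cO$, and $\pi$ factors through one of its local factors $\TT$. The newforms $f$ belonging to this factor give an embedding $\TT\subset K:=\prod_fE'$, for a large enough finite extension $E'$ of $E$. They are ordinary, since $\pi(U_p)=1$ makes $U_p$ a unit of $\TT$.

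\begin{theorem}[Wiles {\cite[Theorems 1 and 2]{Wi88}}]\label{thm:wiles}
For each of these newforms $f\in S_k(\chi)$, there is a continuous irreducible representation $\rho_f\colon G_F\to\GL_2(E')$, unramified outside $S$, for which the Frobenius at $\fl\notin S$ has trace $a(\fl,f)$ and determinant $\chi(\fl)\Nm(\fl)^{k-1}$. Its restriction to $G_p$ has an unramified one-dimensional quotient, on which Frobenius acts by the $U_p$-eigenvalue of $f$.
\end{theorem}

(The irreducibility is due to Ribet; see \cite[Prop.~3.1]{Ta}.) Let $\rho=(\rho_f)\colon G_F\to\GL_2(K)$, and let $\delta\colon G_p\to\TT^\times$ be the unramified character sending Frobenius to $U_p$. By the Chebotarev density theorem, $\tr\rho$ and $\det\rho$ take values in $\TT$, and
\[
\pi(\tr\rho)=1+\chi_\eps,\qquad\pi(\delta)=1.
\]
Since $\det\rho(\iota)=-1$, there is a basis in which $\rho(\iota)=\mathrm{diag}(1,-1)$. Let $\rho_{ij}$ be the entries of $\rho$ in this basis. The expressions $\tr\rho(\sigma)\pm\tr\rho(\iota\sigma)$ show that $2\rho_{11}$ and $2\rho_{22}$ take values in $\TT$, and that
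\begin{equation}\label{eq:diag}
\pi(2\rho_{11})=2,\qquad\pi(2\rho_{22})=2\chi_\eps .
\end{equation}
Theorem \ref{thm:wiles} provides a row vector $(w,x)\in K^2$, non-zero in every factor, with $(w,x)\rho(\sigma)=\delta(\sigma)(w,x)$ for $\sigma\in G_p$. Put $b=w\rho_{12}$. Then
\begin{equation}\label{eq:b}
\begin{aligned}
b(\sigma\sigma')&=\rho_{11}(\sigma)b(\sigma')+\rho_{22}(\sigma')b(\sigma)&&\text{for }\sigma,\sigma'\in G_F,\\
b(\sigma)&=\bigl(\delta(\sigma)-\rho_{22}(\sigma)\bigr)x&&\text{for }\sigma\in G_p.
\end{aligned}
\end{equation}
Let $B\subset K$ be the $\TT$-module generated by $x$ and the values of $b$.

\begin{lemma}\label{lem:B}
The $\TT$-module $B$ is faithful, and is generated by $g$ elements, for an integer $g$ independent of $n$.
\end{lemma}

\begin{proof}
If $B$ projected to zero in the factor $f$, then $x_f=0$, so that $w_f\ne0$ and the upper right entry of $\rho_f$ would vanish. This contradicts irreducibility, and faithfulness follows.

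For $\sigma\in G_H$, the characteristic polynomial of $\rho(\sigma)$ is congruent to $(X-1)^2$ modulo the maximal ideal of $\TT$. Hence $\rho(G_H)$ is a pro-$p$ group. By Burnside's basis theorem and class field theory, the number of its topological generators is at most the sum of the $p$-ranks of the class group of $H$ and of the local unit groups at the primes of $H$ above $S$. This sum is bounded, since there are at most $2h$ primes above $\fq_1\fq_2$ and each contributes at most $1$. So $\rho(G_F)$ has topological generators $\gamma_1,\dots,\gamma_s$, with $s$ bounded. The Cayley--Hamilton identity and its polarisation,
\begin{gather*}
X^2=\tr(X)X-\det(X),\\
XY+YX=\tr(X)Y+\tr(Y)X+\tr(XY)-\tr(X)\tr(Y),
\end{gather*}
show that the $\TT$-span of the $2^s$ products $\gamma_{i_1}\cdots\gamma_{i_j}$ with $i_1<\dots<i_j$ is a ring containing the $\gamma_i^{\pm1}$. It is compact, and so contains $\rho(G_F)$. Thus $2^s+1$ elements generate $B$.
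\end{proof}

\subsection{Proof of Theorem B}

Define
\[
\kappa\colon G_F\longrightarrow B\otimes_{\TT,\pi}R,\qquad\kappa(\sigma)=2b(\sigma)\otimes\chi_\eps(\sigma)^{-1}.
\]
Multiply the relations \eqref{eq:b} by $2$ and apply \eqref{eq:diag}. The first shows that $\kappa$ is a cocycle for the action of $G_F$ through $\chi_\eps^{-1}$. Since $\psi$ is trivial on $G_p$, the second gives
\begin{equation}\label{eq:local}
\kappa(\sigma)=x\otimes\bigl(-2\eps\,\xi(\sigma)\bigr)\qquad\text{for }\sigma\in G_p .
\end{equation}
Moreover $\kappa(\iota)=0$.

The first step is to replace $B$ by $\TT$. Let $I$ be the kernel of the surjection $\TT\to R/\eps R=\bar\cO$. The image of $\kappa$ in $W=B/(\TT x+IB)$ is a cocycle for $\psi^{-1}$ which vanishes on $G_p$ and at $\iota$. As $W$ is generated by the values of $b$, Lemma \ref{lem:cft}(1) gives $2CW=0$. In other words, $2C\cdot(B/\TT x)\subset I\cdot(B/\TT x)$. Writing this inclusion on $g$ generators and taking a determinant yields an element $t\in\TT$ with
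\[
t\equiv(2C)^g\pmod I,\qquad tB\subset\TT x .
\]
For $\beta\in B$, write $t\beta=ax$ with $a\in\TT$, and put $\Psi(\beta)=ta$. This does not depend on the choice of $a$: if $ax=0$, then $ta$ kills $B$, and so $ta=0$ by Lemma \ref{lem:B}. The map $\Psi\colon B\to\TT$ is $\TT$-linear, and $\Psi(x)=t^2$.

Applying $\Psi\otimes1$ to $\kappa$ gives a cocycle $\kappa_0+\eps\kappa_1$ with values in $R(\chi_\eps^{-1})$, where $\kappa_0$ and $\kappa_1$ are $\bar\cO$-valued. It vanishes at $\iota$, and \eqref{eq:local} shows that
\[
\kappa_0|_{G_p}=0,\qquad\kappa_1|_{G_p}=-2(2C)^{2g}\,\xi|_{G_p}.
\]
The function $\kappa_0$ is a cocycle for $\psi^{-1}$, so $C\kappa_0=0$ by Lemma \ref{lem:cft}(1). It follows that $C\kappa_1$ is a cocycle with values in $\bar\cO(\psi^{-1})$, and it satisfies
\[
C\kappa_1\circ\rec_p=(2C)^{2g+1}\lambda .
\]

Finally, fix an integer $m_0\ge1$ for which $u_{\cO_F}^{m_0}$ is represented by a $p$-unit $u$ of $H$. Equation \eqref{eq:unit} gives $u_\fa=\sigma_\fa^{-1}u_{\cO_F}$, and hence $\sum_\sigma\psi(\sigma)\lambda(\sigma u)=m_0\lambda(u_\psi)$. Lemma \ref{lem:cft}(2), applied to $C\kappa_1$, now shows that
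\[
2m_0(2C)^{2g+1}\,\lambda(u_\psi)\equiv0\pmod{p^{n-n_0}} .
\]
The integers $m_0$, $C$, $g$ and $n_0$ do not depend on $n$, which can be taken arbitrarily large. Therefore $\lambda(u_\psi)=0$. This proves Theorem B, and with it Theorem A. \qed

\end{document}
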